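\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[A short proof for Waring's problem in function fields]
{A short proof of the asymptotic formula for Waring's problem in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq 3$ be prime to the characteristic of $\Fq$, and let $\widetilde G_q(k)$
be the number of variables needed for the expected asymptotic formula for sums of
$k$-th powers in $\Fq[t]$. We give a short, self-contained proof of Yamagishi's
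bounds for $\widetilde G_q(k)$, in a slightly stronger form. The Vinogradov-type
estimate that we need is proved by a recursion in one parameter, and the minor arc
bound follows from it by counting the points of an orbit. His bounds for the number
of variables needed for almost all polynomials are also recovered.
\end{abstract}

\maketitle

\section{Introduction}

Hardy and Littlewood found an asymptotic formula for the number of ways of writing
a large integer as a sum of $s$ $k$-th powers, valid once $s$ is exponentially large
in $k$. Wooley's efficient congruencing method \cite{W,W1} brought the requirement
down to about $2k^2$ variables, and $k^2-k+O(\sqrt k)$ are now known to be enough
(see \cite[\S14]{W3}). Our subject is the same question over $\Fq[t]$, where $\Fq$
is a finite field of characteristic $p$. We assume throughout that $k\geq3$ and
$p\nmid k$.

We use the formulation of \cite{LW,Y}. Let $\mathbb J_q^k$ and $\mathbb J_q^k[t]$
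consist of the sums of $k$-th powers in $\Fq$ and in $\Fq[t]$. For non-zero
$n\in\Fq[t]$ put $P=P_k(n)=\lceil(\deg n)/k\rceil$, unless $k\mid\deg n$ and the
leading coefficient of $n$ is outside $\mathbb J_q^k$, in which case put
$P=(\deg n)/k+1$. Write $I_X=\{x\in\Fq[t]:\deg x<X\}$ and
\[
R_{s,k}(n)=\#\{\bx\in I_{P+1}^s: x_1^k+\dots+x_s^k=n\}.
\]
The expected formula is
\begin{equation}\label{asym}
R_{s,k}(n)=\mathfrak S_{s,k}(n)J_\infty(n)q^{(s-k)P}+o\big(q^{(s-k)P}\big).
\end{equation}
Here $\mathfrak S_{s,k}(n)$ is the singular series \eqref{series}, and $J_\infty(n)$
counts the non-zero $\mathbf y\in\Fq^s$ for which $y_1^k+\dots+y_s^k$ is the
coefficient of $t^{kP}$ in $n$. (One has $\mathfrak S_{s,k}(n)J_\infty(n)\asymp1$
for $n\in\mathbb J_q^k[t]$ and $s\geq2k+1$ by \cite[\S5]{LW}; our proofs do not use
this.) Let $\widetilde G_q(k)$ be the least integer such that, for each
$s\geq\widetilde G_q(k)$, the formula \eqref{asym} holds as $\deg n\to\infty$ with
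$n\in\mathbb J_q^k[t]$.

Kubota \cite{K} proved that $\widetilde G_q(k)\leq2^k+1$ when $k<p$. Yamagishi
obtained quadratic bounds in every characteristic. In the expression $k=mp^b+1$ it
is understood that $p\nmid m$ and, unless we say otherwise, that $b\geq1$.

\begin{thm}[Theorems 1.3 and 1.4, \cite{Y}]\label{thmY}
If $k>p$, then
\[
\widetilde G_q(k)\leq
\begin{cases}
2k\big(k-\lfloor k/p\rfloor\big)-5+\Big\lfloor\frac{6\lfloor k/p\rfloor-4}{k-2}\Big\rfloor,
 &\text{if }p\nmid(k-1),\\[4pt]
4k+5,&\text{if }k=p^b+1,\\[4pt]
\big(2-\frac2p\big)k^2-2(p^b-p^{b-1}-2)k-c_k,&\text{if }k=mp^b+1,\ m>1,
\end{cases}
\]
where $c_k=2(p^b-p^{b-1}-1-1/p)+\lfloor(m-1)(1-1/p)/2\rfloor$. If $k<p$, then
$\widetilde G_q(k)$ is at most $2k^2-2\lfloor\log_2k\rfloor$; it is at most $86$ for
$k=7$, and at most $2k^2-11$ for $k\geq8$.
\end{thm}

We deduce this from a stronger statement. Put
\begin{equation}\label{defR}
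\cR=\Big\{j\geq1: p\nmid\binom{k}{p^vj}\text{ for some }v\geq0\Big\},\qquad
\cR'=\{j\in\cR:p\nmid j\},\qquad r=\#\cR'.
\end{equation}
Since $1,k\in\cR'$, we have $2\leq r\leq k-\lfloor k/p\rfloor$. Let
\[
s_1(k)=\begin{cases}2(r-1)k,&\text{if }p\nmid(k-1),\\
2(r-1)(k+1),&\text{if }p\mid(k-1).\end{cases}
\]

\begin{thm}\label{main}
If $s\geq s_1(k)$, then \eqref{asym} holds with error $O(q^{(s-k-\delta)P})$ for
some $\delta>0$. In particular, $\widetilde G_q(k)\leq s_1(k)$.
\end{thm}

For example, $\widetilde G_q(k)\leq2k+2$ when $k=p^b+1$, and
$\widetilde G_q(k)\leq2k^2-2k$ when $k<p$.

We also treat exceptional sets. Let $\widetilde E_{s,k}(N,\psi)$ consist of those
$n\in I_N\cap\mathbb J_q^k[t]$ for which the error in \eqref{asym} exceeds
$q^{(s-k)P}/\psi(q^P)$ in absolute value. Let $\widetilde G_q^+(k)$ be the least $s$
such that this set has $o(q^N)$ elements for some $\psi$ increasing to infinity.
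The next result contains \cite[Theorems 1.5 and 1.6]{Y}.

\begin{thm}\label{exc}
We have $\widetilde G_q^+(k)\leq\max\{s_1(k)/2,\,2k+1\}$.
\end{thm}

The proof in \cite{Y} takes as its starting point the Vinogradov-type theorem of
Liu and Wooley and of Kuo, Liu and Zhao \cite{KLZ}. It then uses a different minor
arc argument for each of the three shapes of $k$, calling on the large sieve, a
Weyl-type estimate (see \cite{LLW}) and Hua's lemma. We assume none of these results.
Beyond basic Fourier analysis, we need only Lucas' theorem, Hensel's lemma and the
bound for Gauss sums over a finite field.

The underlying ideas have the following sources. Our mean value estimate is proved by
Wooley's efficient congruencing \cite{W}. Its threshold $(r-1)(k+1)$, in place of
$r(k+1)$ in \cite{KLZ}, is the analogue of his threshold $k^2-1$ over $\mathbb Z$
\cite{W2}. We have been guided by the streamlined iterations in \cite{HB,GLYZ}, and
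we replace conditioning by the broad--narrow device of Bourgain and Guth \cite{BG}.
Sets of exponents like \eqref{defR} appear in \cite{KLZ,LLW}. Saving on the minor
arcs by translating the variables is Wooley's idea \cite{W1}, which \cite{Y} also
follows, and the major arc analysis is that of \cite{K,LW}. What we add is the
reduction of the congruencing argument to one lemma and a one-parameter recursion,
valid in every characteristic, and the treatment of all $k$ on the minor arcs by
a single stabiliser computation.

Better numerical bounds are available in some ranges. When $k<p$, Kubota's bound is
smaller for $k\leq5$, and the sharp mean value theorem is known through the longer
nested method \cite[\S17]{W3}. Seven cubes suffice by \cite{GH}. When $p$ and $q$ are
large in terms of $k$, Sawin \cite{S} and Hase-Liu \cite{HL} obtain linear bounds by
algebraic geometry.

Section \ref{prelim} fixes notation and deals with the major arcs. The mean value
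estimate is proved in Section \ref{tech} and applied to the minor arcs in Section
\ref{minor}. Theorems \ref{main} and \ref{thmY} follow in Section \ref{final}, and
Theorem \ref{exc} in Section \ref{slim}. Implicit constants may depend on $q$, $k$,
$s$ and $\epsilon$.

\section{Preliminary}\label{prelim}

For $\alpha=\sum_ia_it^i\in\Fq((1/t))$, let $\ord\alpha$ be the largest $i$ with
$a_i\neq0$, let $\|\alpha\|=\sum_{i<0}a_it^i$, and let
$e(\alpha)=\exp(2\pi\mathrm i\operatorname{tr}(a_{-1})/p)$, the trace being taken to
$\mathbb F_p$. Give $\mathbb T=\{\alpha:\ord\alpha<0\}$ its Haar probability measure.
For integers $Y\geq0$ and $v\in\Fq[t]$, comparing coefficients gives
\begin{gather}
\int_{\ord\beta<-Y}e(v\beta)\,d\beta=q^{-Y}\mathbf 1_{I_Y}(v),\label{orth1}\\
e(\beta w)=1\text{ for all }w\in I_Y\iff\ord\|\beta\|<-Y.\label{orth2}
\end{gather}
Put $g(\alpha)=\sum_{x\in I_X}e(\alpha x^k)$. When $X=P+1$, we have
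$R_{s,k}(n)=\int_{\mathbb T}g(\alpha)^se(-n\alpha)\,d\alpha$.

The major arcs $\mathfrak M$ consist of the $\alpha\in\mathbb T$ such that
$\ord\|h\alpha\|<-(k-1)X$ for some non-zero polynomial $h$ with $\deg h\leq X$. Thus
$\mathfrak M$ is the union of the balls $\ord(\alpha-a/h)<-(k-1)X-\deg h$, where $h$
is monic, $\deg a<\deg h\leq X$ and $(a,h)=1$. These are disjoint, because distinct
fractions satisfy $\ord(a/h-a'/h')\geq-\deg hh'$. Let
$\mathfrak m=\mathbb T\setminus\mathfrak M$. By \eqref{orth2}, for
$\alpha\in\mathfrak m$ and $\deg h\leq X$,
\begin{equation}\label{crit}
e(\alpha hw)=1\text{ for all }w\in I_{(k-1)X}\quad\Longrightarrow\quad h=0.
\end{equation}
Writing $\langle h\rangle=q^{\deg h}$ and
$S(a/h)=\langle h\rangle^{-1}\sum_{x\bmod h}e(ax^k/h)$, we define
\begin{equation}\label{series}
\mathfrak S_{s,k}(n)=\sum_{h\text{ monic}}U(h),\qquad
U(h)=\sum_{\substack{\deg a<\deg h\\(a,h)=1}}S(a/h)^se(-na/h).
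\end{equation}
The following evaluation is standard. We include a proof for completeness.

\begin{thm}\label{major}
If $s\geq2k+1$, $X=P+1$ and $P$ is large, then
\[
\int_{\mathfrak M}g(\alpha)^se(-n\alpha)\,d\alpha
=\mathfrak S_{s,k}(n)J_\infty(n)q^{(s-k)P}+O\big(q^{(s-k-1/k)P}\big).
\]
\end{thm}

\begin{proof}
Let $\varpi\nmid a$ be irreducible. The bound for Gauss sums gives
$|S(a/\varpi)|\leq k\langle\varpi\rangle^{-1/2}$, which is at most
$\langle\varpi\rangle^{-1/k}$ for all but finitely many $\varpi$. For $l\geq2$,
replacing $x$ by $x+\varpi^{l-1}z$ and averaging over $z$ removes the terms of
$S(a/\varpi^l)$ with $\varpi\nmid x$. Hence $S(a/\varpi^l)$ equals
$\langle\varpi\rangle^{-1}$ if $2\leq l\leq k$, and
$\langle\varpi\rangle^{-1}S(a/\varpi^{l-k})$ if $l>k$. By the Chinese remainder
theorem, $S(a/h)\ll\langle h\rangle^{-1/k}$ for $(a,h)=1$, and so
\begin{equation}\label{tail}
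\sum_{\deg h=i}|U(h)|\ll q^{(2-s/k)i}\leq q^{-i/k}.
\end{equation}

Let $\deg h\leq X$ and $Y=(k-1)X+\deg h$. If $\ord\beta<-Y$, $x\in I_X$ and
$\deg z<\deg h$, then $e(\beta(x+z)^k)=e(\beta x^k)$. Averaging over such shifts $z$
gives $g(a/h+\beta)=S(a/h)g(\beta)$. By \eqref{orth1}, the integral in the theorem is
therefore $\sum_{\deg h\leq X}U(h)W(h)$, where
\[
W(h)=q^{-Y}\#\{\bx\in I_X^s:\deg(x_1^k+\dots+x_s^k-n)<Y\}.
\]
If $\deg h>X-2k$, then trivially $W(h)\ll q^{(s-k)P}$. In view of \eqref{tail}, it
remains to show that $W(h)=J_\infty(n)q^{(s-k)P}$ when $\deg h\leq X-2k$.

In that case $(k-1)P<Y\leq k(P-1)$. Given $\bx$ counted by $W(h)$, let $y_i$ be the
coefficient of $t^P$ in $x_i$. If $\mathbf y=\mathbf0$, then $\deg n\leq k(P-1)$ and
the coefficient of $t^{k(P-1)}$ in $n$ lies in $\mathbb J_q^k$, contrary to the
definition of $P$. So $\mathbf y$ is one of the vectors counted by $J_\infty(n)$. Fix
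such a vector, say with $y_1\neq0$. For $1\leq i\leq kP-Y$, the condition on the
coefficient of $t^{kP-i}$ determines the coefficient of $t^{P-i}$ in $x_1$ from its
higher coefficients and $x_2,\dots,x_s$, since $ky_1^{k-1}\neq0$. Thus $\mathbf y$
arises from exactly $q^{sP-(kP-Y)}$ tuples $\bx$, as required.
\end{proof}

We next describe how translation acts on power sums. By Lucas' theorem,
$p\nmid\binom jl$ exactly when no base $p$ digit of $l$ exceeds the corresponding
digit of $j$. So if $j\in\cR$, $l\geq1$ and $p\nmid\binom jl$, then $l\in\cR$. Also
$pj\in\cR$ implies $j\in\cR$. Consider the additive groups
\begin{align*}
\Gamma&=\{\bu\in\Fq[t]^{\cR}:u_{pj}=u_j^p\text{ whenever }pj\in\cR\},\\
\Gamma_X&=\{\bu\in\Gamma:u_j\in I_{jX}\text{ for all }j\}.
\end{align*}
The coordinates indexed by $\cR'$ are free and determine the others, so we may
identify $\Gamma$ with $\Fq[t]^{\cR'}$. In particular $\#\Gamma_X=q^{\kappa X}$, where
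$\kappa=\sum_{j\in\cR'}j$. For $x,y\in\Fq[t]$ put
\[
\gamma(x)=(x^j)_{j\in\cR}\in\Gamma,\qquad
(T_y\bu)_j=\sum_{l\in\cR,\ l\leq j}\binom jl y^{j-l}u_l .
\]
The additive map $T_y$ preserves $\Gamma$, because modulo $p$ we have
$\binom{pj}{pl}\equiv\binom jl$, and $\binom{pj}{l}\equiv0$ for $p\nmid l$. It
preserves $\Gamma_X$ when $y\in I_X$. The binomial theorem gives
\begin{equation}\label{transl}
\gamma(x+y)=\gamma(y)+T_y\gamma(x),\qquad T_yT_{y'}=T_{y+y'}.
\end{equation}
Thus $I_X$ acts on the characters $\chi$ of $\Gamma_X$ by $\chi\mapsto\chi\circ T_y$.
For non-empty $A\subseteq I_X$ let
\[
f_A(\chi)=\frac1{\#A}\sum_{x\in A}\chi(\gamma(x)),\qquad f=f_{I_X}.
\]
By \eqref{transl},
\begin{equation}\label{inv}
|f_{A+y}(\chi)|=|f_A(\chi\circ T_y)|\qquad(y\in I_X).
\end{equation}

\section{Technical Lemmas}\label{tech}

Put $\nu=r-1$. In this section and the next we fix $s=\nu(k+1)$, and $\sum_\chi$ runs
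over all characters of $\Gamma_X$. Let $J_s(X)$ count the solutions in $I_X$ of
\begin{equation}\label{system}
\gamma(x_1)+\dots+\gamma(x_s)=\gamma(x_{s+1})+\dots+\gamma(x_{2s}),
\end{equation}
and set
\[
D(X)=\sum_\chi|f|^{2s}=q^{(\kappa-2s)X}J_s(X).
\]
The goal of this section is the following estimate.

\begin{thm}\label{vmvt}
For each $\epsilon>0$ we have $D(X)\ll q^{\epsilon X}$.
\end{thm}

Fix an irreducible polynomial $\varpi$, depending only on $q$ and $k$, whose degree
$d$ satisfies $Q:=q^d\geq2(2k)^{2s}$. For $0\leq a\leq X/d$, a \emph{class of level
$a$} is a set $A=\xi+\varpi^aI_{X-ad}$ with $\xi\in I_X$, that is, a residue class
modulo $\varpi^a$ in $I_X$. The system \eqref{system} is invariant under translation
and dilation, so
\begin{equation}\label{scale}
\sum_\chi|f_A|^{2s}=Q^{\kappa a}D(X-ad).
\end{equation}
Two classes of positive level are \emph{separated} if they are incongruent modulo
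$\varpi$. For $1\leq a\leq X/(kd)$ define
\[
M(a)=\max_{A,B}\sum_\chi|f_A|^{2\nu k}|f_B|^{2\nu},
\]
where $A$ and $B$ are separated classes of levels $a$ and $ka$. Since $f_A$ is the
average of the $f_{A'}$ over the subclasses $A'$ of any given higher level, convexity
shows that $M(a)$ also bounds this sum for separated classes of levels \emph{at most}
$a$ and $ka$.

Call a tuple $(\zeta_1,\dots,\zeta_\nu)$ of residues modulo $\varpi$
\emph{non-singular} if the matrix $(\zeta_i^{j-1})$, with $1\leq i\leq\nu$ and
$j\in\cR'\setminus\{k\}$, is invertible modulo $\varpi$. The first lemma is the
congruencing step.

\begin{lem}\label{congr}
Let $1\leq a\leq X/(k^2d)$ and let $(\zeta_1,\dots,\zeta_\nu)$ be non-singular. Let
$A_i$ be the class of $\varpi^a\zeta_i$ of level $a+1$, and put
$F=f_{A_1}\cdots f_{A_\nu}$. If $B$ is a class of level $ka$ whose elements are prime
to $\varpi$, then
\[
\sum_\chi|F|^2|f_B|^{2\nu k}\leq\theta M(ka),\qquad\text{where }
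\theta=Q^{r-\kappa(k-1)a}.
\]
\end{lem}

\begin{proof}
Put $c=k^2a$ and fix $\eta\in B$. The subgroup
$\Lambda_l=\{\bu\in\Gamma:\varpi^{jl}\mid u_j\text{ for all }j\}$ has index
$Q^{\kappa l}$ in $\Gamma$. Hence $\Lambda=T_\eta\Lambda_{ka}$ has index
$Q^{\kappa ka}$. It contains every $\bu\in\Gamma$ that vanishes modulo $\varpi^c$.
By \eqref{transl}, it also contains $\gamma(y)-\gamma(\eta)$ whenever
$y\equiv\eta\pmod{\varpi^{ka}}$.

We claim that, for each coset $V$ of $\Lambda$, the proportion of
$\bx\in A_1\times\dots\times A_\nu$ with
\[
\sigma(\bx):=\gamma(x_1)+\dots+\gamma(x_\nu)\in V
\]
is at most $\theta$. This condition depends only on $\bx$ modulo $\varpi^c$, and
$cd\leq X$. So we may compute the proportion by putting $x_i=\varpi^az_i$ and letting
$\bz=(z_1,\dots,z_\nu,z_r)$ run over the set $Z$ of the $Q^{r(c-1)}$ vectors modulo
$\varpi^c$ that reduce to $(\zeta_1,\dots,\zeta_\nu,0)$ modulo $\varpi$. We use the
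spare variable $z_r$ to add to $\sigma(\bx)$ the element
$\gamma(\eta+\varpi^{ka}z_r)-\gamma(\eta)$ of $\Lambda$. The condition becomes
$(\varpi^{ja}\Phi_j(\bz))_{j\in\cR'}\in V$, where
\[
\Phi_j(\bz)=z_1^j+\dots+z_\nu^j+\varpi^{-ja}\big((\eta+\varpi^{ka}z_r)^j-\eta^j\big)
\]
has coefficients in $\Fq[t]$. Modulo $\varpi$, the derivative
$\partial\Phi_j/\partial z_r$ is $0$ for $j<k$ and is $k\eta^{k-1}\neq0$ for $j=k$.
As no $j\in\cR'$ is divisible by $p$, non-singularity shows that the Jacobian of
$\Phi=(\Phi_j)_{j\in\cR'}$ is invertible modulo $\varpi$ on $Z$. By Hensel's lemma,
$\Phi$ is injective on $Z$ modulo $\varpi^c$. On the other hand, the vectors
$\mathbf v$ with $(\varpi^{ja}v_j)_j\in V$, if there are any, form a coset of a
subgroup that contains $\varpi^c\Fq[t]^{\cR'}$ and has index
\[
[\Lambda_a:\Lambda_a\cap\Lambda]\geq[\Gamma:\Lambda]/[\Gamma:\Lambda_a]
=Q^{\kappa(k-1)a}.
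\]
They therefore occupy at most $Q^{rc-\kappa(k-1)a}=\theta\,\#Z$ residue classes modulo
$\varpi^c$. This proves the claim.

Now split $A_1\times\dots\times A_\nu$ into boxes $C=C_1\times\dots\times C_\nu$,
each $C_i$ being a class of level $c$. Then $F$ is the average of the products
$F_C=f_{C_1}\cdots f_{C_\nu}$, and $\sigma$ maps each box into a single coset $V$ of
$\Lambda$. The function $F_Cf_B^{\nu k}$ is a linear combination of the functions
$\chi\mapsto\chi(\bu)$ with $\bu\in\Gamma_X\cap(V+\nu k\gamma(\eta))$, so boxes
belonging to different cosets give orthogonal functions. Each coset receives at most a
proportion $\theta$ of the boxes. Cauchy's inequality within each coset gives
\[
\sum_\chi|F|^2|f_B|^{2\nu k}\leq\theta\max_C\sum_\chi|F_C|^2|f_B|^{2\nu k}.
\]
The last sum is at most $M(ka)$, since $|F_C|^2\leq\nu^{-1}\sum_i|f_{C_i}|^{2\nu}$
and each $C_i$ is separated from $B$.
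\end{proof}

Fix $0<\epsilon<1$. Call $X$ a \emph{record} if
$q^{-\epsilon Y}D(Y)\leq q^{-\epsilon X}D(X)$ for $0\leq Y\leq X$. Theorem \ref{vmvt}
will follow once we know that there are only finitely many records. Put
$\mu=2k\kappa/(k+1)$.

\begin{lem}\label{rec}
Let $X$ be a record and write $D=D(X)$.
\begin{enumerate}
\item[(i)] If $1\leq a\leq X/(kd)$, then $D\ll M(a)\leq Q^{\mu a}D$.
\item[(ii)] If $1\leq a\leq X/(k^2d)$, then
\[
M(a)\leq\tfrac12Q^{-\mu-1}M(a+1)+O\big(M(ka)^{1/k}(Q^{-\epsilon a}D)^{1-1/k}\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We begin with three observations. First,
\begin{equation}\label{kappa}
\kappa\leq1+k+(\nu-1)(k-1)=s-2(\nu-1).
\end{equation}
Second, by \eqref{scale}, every class $A$ of level $l$ satisfies
\begin{equation}\label{record}
\sum_\chi|f_A|^{2s}\leq Q^{(\kappa-\epsilon)l}D.
\end{equation}
Third, fix $\chi$ and list the numbers $|f_{A'}(\chi)|$, for the $Q$ subclasses $A'$
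of $A$ of the next level, as $\lambda_1\geq\dots\geq\lambda_Q$. Then
\begin{equation}\label{broad}
|f_A(\chi)|\leq(\lambda_1+\dots+\lambda_Q)/Q\leq2\max\{\lambda_k,\,k\lambda_1/Q\}.
\end{equation}

(i) H\"older's inequality and \eqref{record} give
\[
M(a)\leq(Q^{\kappa a}D)^{k/(k+1)}(Q^{\kappa ka}D)^{1/(k+1)}=Q^{\mu a}D.
\]
For the lower bound, take $A=I_X$ in \eqref{broad} and note that
$\lambda_k^{2s}\leq\lambda_1^{2\nu k}\lambda_2^{2\nu}$. With $A'$ and $B'$ running
over the classes of level $1$, we obtain
\[
|f|^{2s}\leq4^s\sum_{A'\neq B'}|f_{A'}|^{2\nu k}|f_{B'}|^{2\nu}
+(2k/Q)^{2s}\sum_{A'}|f_{A'}|^{2s}.
\]
Summing over $\chi$ gives $D\leq4^sQ^2M(a)+(2k)^{2s}Q^{1+\kappa-2s}D$. The last term
is at most $D/2$, by \eqref{kappa} and the choice of $Q$.

(ii) Let $A$ and $B$ attain $M(a)$. By \eqref{inv} we may translate both so that
$0\in A$. The elements of $B$ are then prime to $\varpi$, and the subclasses $A'$ of
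$A$ of level $a+1$ are the classes of $\varpi^a\zeta$ for $\zeta$ modulo $\varpi$.
Any $k$ distinct residues $\zeta$ include a non-singular $\nu$-tuple: their
Vandermonde matrix $(\zeta^{j-1})_{\zeta,\,1\leq j\leq k}$ is invertible, so its
columns with $j\in\cR'\setminus\{k\}$ have rank $\nu$. Applying this to the residues
that give $\lambda_1,\dots,\lambda_k$, we see that $\lambda_k^\nu\leq|F(\chi)|$ for
one of the $O(1)$ products $F$ in Lemma \ref{congr}. Hence \eqref{broad} yields
\begin{equation}\label{split}
|f_A|^{2\nu k}\leq(2k/Q)^{2\nu k}\sum_{A'}|f_{A'}|^{2\nu k}+4^{\nu k}\sum_F|F|^{2k}.
\end{equation}
When $\nu=1$ every residue is non-singular and $|f_A|\leq\max_F|F|$, so the first
term may be omitted.

Multiply \eqref{split} by $|f_B|^{2\nu}$ and sum over $\chi$. For $\nu\geq2$,
\eqref{kappa} gives $\mu\leq2\nu k-4k/(k+1)\leq2\nu k-3$, so the first term
contributes at most
\[
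(2k)^{2\nu k}Q^{1-2\nu k}M(a+1)\leq\tfrac12Q^{-\mu-1}M(a+1).
\]
For the second term, we have
$\sum_\chi|F|^{2(k+1)}\leq\max_i\sum_\chi|f_{A_i}|^{2s}\ll Q^{(\kappa-\epsilon)a}D$
by \eqref{record}. H\"older's inequality and Lemma \ref{congr} now give
\begin{align*}
\sum_\chi|F|^{2k}|f_B|^{2\nu}
&\leq\Big(\sum_\chi|F|^2|f_B|^{2\nu k}\Big)^{1/k}
\Big(\sum_\chi|F|^{2(k+1)}\Big)^{1-1/k}\\
&\ll\big(Q^{-\kappa(k-1)a}M(ka)\big)^{1/k}\big(Q^{(\kappa-\epsilon)a}D\big)^{1-1/k}.
\end{align*}
The powers of $Q^\kappa$ cancel, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vmvt}]
Let $X$ be a record, and define $\rho(a)$ by $M(a)=Q^{a\rho(a)}D(X)$. By Lemma
\ref{rec}(i), we have $\rho(a)\leq\mu$ and $|\rho(a)|\ll1$. Let $a\leq X/(k^2d)$. One
of the two terms in Lemma \ref{rec}(ii) is at least $M(a)/2$. If it is the first, then
$(a+1)\rho(a+1)\geq a\rho(a)+\mu+1$, whence
\[
\rho(a+1)\geq\rho(a)+1/(a+1).
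\]
If it is the second, then
\[
\rho(ka)\geq\rho(a)+\epsilon(1-1/k)-O(1/a)\geq\rho(a)+\epsilon/2,
\]
provided that $a\geq a_0$, where $a_0$ depends only on $q$, $k$ and $\epsilon$. So
whenever $a_0\leq a\leq X/(k^2d)$, there is an $a'\in\{a+1,ka\}$ with
\[
\rho(a')-\rho(a)\geq\frac{\epsilon}{2\log k}\log\frac{a'}{a}.
\]
If $X\geq k^2da_0$, we start at $a_0$ and repeat this step until we reach some
$a>X/(k^2d)$. Adding the inequalities gives $\log(a/a_0)\ll\rho(a)-\rho(a_0)\ll1$.
Hence $X\ll1$, and there are only finitely many records.
\end{proof}

\section{A bound on the minor arcs}\label{minor}

Let $\delta_0=1$ if $p\nmid(k-1)$, and $\delta_0=1/(k^2+1)$ otherwise. We suppose
that $X>k^2$.

\begin{thm}\label{minorthm}
For $s=\nu(k+1)$ and each $\epsilon>0$,
\[
\int_{\mathfrak m}|g(\alpha)|^{2s}\,d\alpha\ll q^{(2s-k-\delta_0+\epsilon)X}.
\]
\end{thm}

Each $\alpha\in\mathbb T$ defines a character $\chi_\alpha(\bu)=e(\alpha u_k)$ of
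$\Gamma_X$, and $g(\alpha)=q^Xf(\chi_\alpha)$. The saving comes from the fact that
$|f|$ is constant on the orbit of $\chi_\alpha$ under $I_X$.

\begin{lem}\label{orbit}
If $\alpha\in\mathfrak m$, then the orbit of $\chi_\alpha$ has $\gg q^{\delta_0X}$
elements.
\end{lem}

\begin{proof}
The orbit has $[I_X:H]$ elements, where $H$ is the stabiliser of $\chi_\alpha$. Write
$k=mp^b+1$ with $p\nmid m$, now allowing $b=0$. Then $m\in\cR'$, because
$p\nmid\binom k{k-1}$. Given $w\in I_{mX}$, let $\bu\in\Gamma_X$ have $u_m=w$ and
$u_j=0$ for the other $j\in\cR'$. For $y\in H$ we have
$\chi_\alpha(T_y\bu)=\chi_\alpha(\bu)=1$. As $mp^{b+1}>k$, this reads
\begin{equation}\label{stab}
e\Big(\alpha\sum_{i=0}^b\binom k{mp^i}y^{k-mp^i}w^{p^i}\Big)=1.
\end{equation}
If $b=0$, then $e(\alpha kyw)=1$ for all $w\in I_{(k-1)X}$, and \eqref{crit} shows
that $H=\{0\}$.

Suppose that $b\geq1$. By Lucas' theorem the terms with $0<i<b$ vanish, so
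\eqref{stab} becomes
\[
e\big(\alpha\big(yw^{p^b}+\tbinom km y^{k-m}w\big)\big)=1.
\]
The second summand takes the same value at $(y,t^{k-m}w)$ as at $(ty,w)$. Dividing
these two instances of the identity, and putting $h=t^{(k-m)p^b}-t\neq0$, we get
\[
e(\alpha hyw^{p^b})=1\qquad\text{whenever } y,ty\in H\text{ and }w\in I_{mX-k}.
\]
Now let $y\in I_{X-k^2}$ be such that $t^iy\in H$ for $0\leq i\leq k^2$. Then
$e(\alpha hyv)=1$ for all $v=t^iw^{p^b}$ with $0\leq i<k^2$ and $w\in I_{mX-k}$.
These $v$ include every monomial $ct^j\in I_{(k-1)X}$, because $\Fq$ is perfect and
$p^b(k+1)\leq k^2-1$. So $e(\alpha hyv)=1$ for all $v\in I_{(k-1)X}$. Since
$\deg hy\leq X$, \eqref{crit} gives $y=0$. We have shown that the homomorphism
\[
I_{X-k^2}\to(I_X/H)^{k^2+1},\qquad y\mapsto(y,ty,\dots,t^{k^2}y),
\]
is injective. Hence $[I_X:H]^{k^2+1}\geq q^{X-k^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minorthm}]
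Let $\Omega=\{\chi_\alpha:\alpha\in\mathfrak m\}$. A member of $\Omega$ is determined
by its values on the vectors supported on the coordinate $k$, and every $T_y$ fixes
these vectors. So distinct members of $\Omega$ lie in distinct orbits. By \eqref{inv},
$|f|$ is constant on each orbit, and Lemma \ref{orbit} gives
$\sum_{\chi\in\Omega}|f|^{2s}\ll q^{-\delta_0X}D(X)$. By \eqref{orth2}, the fibres of
$\alpha\mapsto\chi_\alpha$ have measure $q^{-kX}$. Therefore
\[
\int_{\mathfrak m}|g(\alpha)|^{2s}\,d\alpha\leq q^{(2s-k)X}\sum_{\chi\in\Omega}|f|^{2s}
\ll q^{(2s-k-\delta_0)X}D(X),
\]
and Theorem \ref{vmvt} completes the proof.
\end{proof}

\section{Asymptotic Formula and $\widetilde G_q(k)$}\label{final}

From now on $s$ is again arbitrary. If $p\nmid(k-1)$, then $1,k-1,k\in\cR'$, so
$\nu\geq2$. In particular, $s_1(k)\geq2k+2$ in all cases.

\begin{prop}\label{saving}
There is a $\delta_1>0$ such that, for all $s\geq s_1(k)$,
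\[
\int_{\mathfrak m}|g(\alpha)|^s\,d\alpha\ll q^{(s-k-\delta_1)X}.
\]
\end{prop}

\begin{proof}
Since $|g|\leq q^X$, we may take $s=s_1(k)$. If $p\mid(k-1)$, this is Theorem
\ref{minorthm}. Otherwise $\delta_0=1$ and
\[
s=2\nu k=2\nu(k+1)\tau+2(1-\tau),\qquad\text{where }\tau=\frac{\nu k-1}{\nu k+\nu-1}.
\]
By \eqref{orth1} we have $\int_{\mathbb T}|g|^2\,d\alpha\leq kq^X$. H\"older's
inequality and Theorem \ref{minorthm} then give
$\int_{\mathfrak m}|g|^s\,d\alpha\ll q^{(s-k\tau-1+\epsilon)X}$. This suffices, because
$k\tau+1-k=(\nu-1)/(\nu k+\nu-1)>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{thmY}]
Theorem \ref{major} and Proposition \ref{saving} together give Theorem \ref{main}.
For Theorem \ref{thmY}, we check that none of its bounds is smaller than $s_1(k)$.

If $p\nmid(k-1)$, then $s_1(k)\leq2k(k-\lfloor k/p\rfloor)-2k$. For $k>p$ the stated
bound is at least $2k(k-\lfloor k/p\rfloor)-5$, which is larger. For $k<p$ we have
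$s_1(k)=2k^2-2k$. This is less than $2k^2-2\lfloor\log_2k\rfloor$, equals $84$ when
$k=7$, and is less than $2k^2-11$ when $k\geq8$.

Let $k=mp^b+1$ with $b\geq1$. If $p\nmid\binom kl$, then $l\equiv0$ or $1$ modulo
$p^b$ by Lucas' theorem, so $l\in\{k-1,k\}$ or $l\leq k-p^b$. The part of $k-1$ prime
to $p$ is $m\leq k-p^b$. Thus every element of $\cR'\setminus\{k\}$ is at most
$k-p^b=(m-1)p^b+1$, and
\[
r\leq r_0:=(m-1)(p^b-p^{b-1})+2.
\]
For $m=1$ we get $s_1(k)=2k+2<4k+5$. For $m>1$, expanding shows that the stated bound
equals $2r_0(k+1)-\lfloor(m-1)(1-1/p)/2\rfloor$, which exceeds
$2(r_0-1)(k+1)\geq s_1(k)$.
\end{proof}

\section{Slim Exceptional Sets}\label{slim}

\begin{proof}[Proof of Theorem \ref{exc}]
Let $s\geq\max\{s_1(k)/2,2k+1\}$, and take $\psi(z)=z^\delta$ with
$0<\delta<\min\{1/k,\delta_1/3\}$. Fix a large $P$ and put $X=P+1$. By Theorem
\ref{major}, every $n\in\widetilde E_{s,k}(N,\psi)$ with $P_k(n)=P$ satisfies
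\[
\Big|\int_{\mathfrak m}g(\alpha)^se(-n\alpha)\,d\alpha\Big|\geq\tfrac12q^{(s-k-\delta)P}.
\]
By Bessel's inequality and Proposition \ref{saving}, the number of such $n$ is
\[
\ll q^{-2(s-k-\delta)P}\int_{\mathfrak m}|g(\alpha)|^{2s}\,d\alpha
\ll q^{(k+2\delta-\delta_1)P}\leq q^{(k-\delta)P}.
\]
Summing over $P\leq N/k+1$ gives
$\#\widetilde E_{s,k}(N,\psi)\ll q^{(1-\delta/k)N}=o(q^N)$.
\end{proof}

\end{document}
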